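\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\so}{\mathsf{s}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[The $m$-cluster categories of acyclic quivers]{A geometric description of the $m$-cluster categories of acyclic quivers}
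\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a compact surface to any acyclic quiver and show that, for every $m$, the rigid indecomposable objects of the $m$-cluster category correspond to coloured simple closed curves on it. Crossing numbers and the Seifert form decide which objects are compatible. In every Dynkin type the curves give a category equivalent to the $m$-cluster category, and the dimension of each extension group is a number of crossings. This extends results of Baur and Marsh for types $A$ and $D$. The main tool is a functor from representations of the quiver to band modules over a gentle algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ and a finite connected quiver $Q$ without oriented cycles. Write $\D$ for the bounded derived category of its finite dimensional representations, with shift $[1]$ and Auslander-Reiten translate $\tau$. For $m\geq 1$, the orbit category
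$$\C^m_Q:=\D/\tau^{-1}[m]$$
is called the \emph{$m$-cluster category} of $Q$. By work of Keller~\cite{keller} it is triangulated and $(m+1)$-Calabi-Yau. For $m=1$ it is the cluster category of~\cite{bmrrt,ccs}. Its rigid objects, which model the generalised cluster complexes of Fomin and Reading~\cite{fr}, were studied by Thomas~\cite{thomas}, Wr{\aa}lsen~\cite{wraalsen}, Zhou and Zhu~\cite{zhouzhu,zhu}.

Geometric descriptions of $\C^m_Q$ have been found one type at a time. Baur and Marsh used diagonals of a polygon in type $A$~\cite{bmA} and arcs in a punctured polygon in type $D$~\cite{bmD}, generalising~\cite{ccs} and~\cite{schiffler}. Types $\widetilde A$ and $\widetilde D$ are due to Torkildsen~\cite{torkildsen} and Jacquet-Malo~\cite{jm}. Duan, Lamberti and Li~\cite{dll}, following~\cite{lamberti}, treated $E_6$, $E_7$ and $E_8$ by means of coloured diagonals. In their model the non-crossing sets give only some of the $m$-cluster tilting objects, and compatibility is found by transporting the support of $\Ext$ from the Auslander-Reiten quiver.

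We give one construction for all $Q$, including the wild quivers, and all $m$. It uses a surface $\Sigma$, independent of $m$, with a mapping class $\phi$. We show that the rigid indecomposable objects of $\C^m_Q$ correspond to coloured vanishing cycles on $\Sigma$, that $\tau$ is induced by $\phi$, and that the $m$-cluster tilting objects are the maximal compatible sets of such curves (Theorem~\ref{thm:main}). Vanishing cycles and compatibility can both be recognised from crossing numbers and the Seifert form. If $Q$ is Dynkin, we obtain an equivalence between $\C^m_Q$ and a category of curves, and the dimension of every $\Ext$-group is a number of crossings (Theorems~\ref{thm:cross} and~\ref{thm:dynkin}).

Outside Dynkin type we describe the rigid objects and the dimensions of their $\Ext$-groups, but not the whole category. These dimensions are still numbers of crossings if one of the two objects is transjective. For two regular objects we do not obtain such a count. Section~\ref{se:example} shows that the natural candidate can be wrong by a factor of two, and Section~\ref{se:all} gives instead an exact formula in the form of a maximum.

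Our method is to send representations of $Q$ to band modules over a gentle algebra. The proofs are elementary, but the idea comes from Picard-Lefschetz theory. In Dynkin type $\Sigma$ is the Milnor fibre of a simple curve singularity, and Seidel~\cite{seidel} identified $\D$ with the directed Fukaya category of its vanishing cycles. Our functor imitates restriction to the fibre. Proposition~\ref{prop:seq} is an analogue of a known exact sequence in Floer theory; see Bae, Cho, Choa and Jeong~\cite{bccj}, who also categorify the Seifert form using arcs. Hopf bands on $\Sigma$ were studied for trees by Misev~\cite{misev}, and Shende, Treumann and Williams~\cite{stw} modelled quiver mutation by twisting curves. A different description of real Schur roots, by curves in a punctured disc, was proposed by Lee and Lee~\cite{leelee} and established in~\cite{ft,nguyen}. There several curves can give the same root. When all pairs of vertices are joined by multiple arrows, \cite{ft} also describes the seeds of the cluster algebra.

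\section{Notation and Definitions}

We assume that $Q$ has $n\geq2$ vertices, numbered so that $i<j$ for each arrow $i\to j$. A \emph{module} is a finite dimensional representation $X=(X_i,X_\alpha)$ of $Q$. The simple, indecomposable projective and indecomposable injective modules are $S_i$, $P_i$ and $I_i$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$, $D$ for the $k$-dual and $\nu=\tau[1]$ for the Serre functor of $\D$. For $d,e\in\Z^n$ put
$$\langle d,e\rangle=\sum_i d_ie_i-\sum_{\alpha:i\to j}d_ie_j,\qquad (d,e)=\langle d,e\rangle+\langle e,d\rangle.$$
Inside these forms a module stands for its dimension vector, so that $\langle X,Y\rangle=\hom(X,Y)-\ext(X,Y)$.

A module is \emph{rigid} if it has no self-extensions and \emph{exceptional} if it is also indecomposable. A sequence $(X_1,\dots,X_r)$ of exceptional modules is \emph{exceptional} if $\Hom(X_b,X_a)=0=\Ext^1(X_b,X_a)$ for $a<b$, and \emph{complete} if $r=n$. An example is $(S_1,\dots,S_n)$. We use the following facts from~\cite[\S4]{hr} and~\cite{cb1,ringel}.

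\begin{itemize}
\item[(E1)] If $X,Y$ are indecomposable and $\Ext^1(Y,X)=0$, a non-zero map $X\to Y$ is injective or surjective. An exceptional module has endomorphism ring $k$ and is determined by its dimension vector. The distinct indecomposable summands of a rigid module can be ordered to form an exceptional sequence.
\item[(E2)] An exceptional sequence can be completed by inserting modules at any chosen place. Each term of a complete sequence is determined by the terms before and after it.
\item[(E3)] Let $(X,Y)$ be an exceptional pair. At most one of $\hom(X,Y)$, $\ext(X,Y)$ is non-zero; let $s$ be their sum. There is an exceptional pair $(Z,X)$, the \emph{mutation} of $(X,Y)$, with $Z=Y$ if $s=0$, and otherwise with one of the exact sequences
\begin{itemize}
\item[(a)] $0\to Y\to Z\to X^s\to0$, where $s=\ext(X,Y)$,
\item[(b)] $0\to X^s\to Y\to Z\to0$, where $s=\hom(X,Y)$,
\item[(c)] $0\to Z\to X^s\to Y\to0$, where $s=\hom(X,Y)$.
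\end{itemize}
Mutation of adjacent terms defines a transitive action of the braid group on the complete exceptional sequences.
\end{itemize}

We now construct the surface. For each arrow $\alpha:i\to j$ take a regular right-angled hyperbolic octagon $R_\alpha$, thought of as a square with its corners cut off. Name alternate sides $\se,\sn,\sw,\so$ (east, north, west, south) in anticlockwise order. The sides $\sw,\se$ get the label $i$ and the sides $\so,\sn$ get the label $j$. We call $\sw,\so$ \emph{entries} and $\se,\sn$ \emph{exits}. At each vertex $i$ choose any cyclic order of the incident arrows. Glue the exit labelled $i$ of each of their octagons to the entry labelled $i$ of the next, compatibly with the orientations. This gives a compact oriented hyperbolic surface $\Sigma$ with geodesic boundary. The glued sides are called \emph{cuts}.

The midlines running from entries to exits with label $i$ form an oriented simple closed curve $c_i$. The curves $c_i$ and $c_j$ cross once for each arrow between $i$ and $j$, and $\Sigma$ is a plumbing of annuli around the $c_i$. We identify $\Z^n$ with the subgroup of $H_1(\Sigma)$ having basis $c_1,\dots,c_n$. The algebraic intersection number is then
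\begin{equation}\label{eq:int}
d\cdot e=\langle e,d\rangle-\langle d,e\rangle .
\end{equation}
We call $\langle-,-\rangle$ the \emph{Seifert form}. If $Q$ is a tree, it is given, up to sign, by linking numbers on the corresponding plumbing of Hopf bands in $S^3$; cf.~\cite{misev}.

Closed curves are taken up to homotopy and are represented by geodesics, which are in minimal position (see~\cite[Ch.~1]{fm}). We write $\Int$ for the geometric intersection number and $\overline\gamma$ for $\gamma$ with its orientation reversed. A \emph{multicurve} is a disjoint union of essential simple closed curves.

\begin{definition}
An oriented closed curve is \emph{coherent} if it meets a cut, and enters each octagon by an entry and leaves it by an exit.
\end{definition}

Such a curve never turns back, so its geodesic meets the same sequence of cuts. In an octagon there is only one way to join given points on the entries to equally many points on the exits without crossings. Hence for each $d\in\N^n$ there is a unique coherent multicurve $\gamma_d$ which meets every cut labelled $i$ exactly $d_i$ times. Its homology class is $d$. We put $\gamma_X=\gamma_{\udim X}$, so that $\gamma_{S_i}=c_i$.

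Let $T_c$ be the right-handed Dehn twist along a simple closed curve $c$. It acts on homology by $y\mapsto y+(c\cdot y)c$. Suppose that an oriented multicurve $\beta$ crosses an oriented curve $c$ in $s>0$ points, all of the same sign. For $l\in\Z$, let $\beta*lc$ be obtained by cutting along $c$ and regluing with a shift by $l$ strands in the direction of $c$. Equivalently, we add $|l|$ parallel copies of $c$ (of $\overline c$ if $l<0$) and smooth all crossings according to the orientations. Since minimal position is unique up to isotopy, this depends only on the isotopy classes.

\begin{lemma}\label{lem:smooth}
In this situation the following hold.
\begin{itemize}
\item[(i)] $(\beta*lc)*(-l)c=\beta$.
\item[(ii)] If $c\cdot\beta=\pm s$ then $\beta*sc=T_c^{\pm1}(\beta)$.
\item[(iii)] If $\beta=\gamma_d$, $c=\gamma_e$ and $l\geq0$ then $\beta*lc=\gamma_{d+le}$.
\end{itemize}
\end{lemma}

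\begin{proof}
Opposite shifts cancel, and a shift by all $s$ strands is a full twist. This gives (i) and (ii). In (iii), smoothing preserves the crossings with the cuts and their directions. No component lies inside an octagon, as each new component crosses $c$ in one direction only.
\end{proof}

\begin{definition}
The \emph{monodromy} of $\Sigma$ is $\phi=T_{c_1}\cdots T_{c_n}$. A \emph{Hurwitz move} on a sequence of unoriented curves replaces adjacent terms $(\gamma,\gamma')$ by $(T_\gamma\gamma',\gamma)$. A \emph{distinguished system} is a sequence obtained from $(c_1,\dots,c_n)$ by Hurwitz moves and their inverses. Its terms are \emph{vanishing cycles}. A pair of curves is \emph{distinguished} if they occur, in the given order, in one distinguished system.
\end{definition}

Since $T_\gamma T_{\gamma'}=T_{T_\gamma\gamma'}T_\gamma$, the product of the twists along any distinguished system is $\phi$.

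\section{Representations of $Q$ as curves on $\Sigma$}

We define an algebra $\Lambda$ by a quiver with relations. The vertices are the cuts and the octagons. Each octagon contributes four arrows,
$$\xymatrix@R=14pt@C=18pt{ & \sn & \\ \sw \ar[r] & R_\alpha \ar[u]\ar[d] & \se\ar[l] \\ & \so & }$$
and two relations: the paths $\sw\to R_\alpha\to\so$ and $\se\to R_\alpha\to\sn$ are zero. Each cut is incident with exactly two arrows, so $\Lambda$ is gentle. It is finite dimensional because labels increase along paths. Call a representation $M$ of $\Lambda$ \emph{exact} if, for every $\alpha$, the sequences
$$0\to M_{\sw}\to M_{R_\alpha}\to M_{\so}\to0,\qquad 0\to M_{\se}\to M_{R_\alpha}\to M_{\sn}\to0$$
are exact.

Let $\beta$ be a primitive coherent curve, not necessarily simple, and $V$ a finite dimensional indecomposable $k[z^{\pm1}]$-module. The \emph{band module} $M(\beta,V)$ has one copy of $V$ for each visit of $\beta$ to a cut or an octagon. The arrows identify the copies at consecutive visits, in such a way that the monodromy along $\beta$ is $z$.

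\begin{lemma}\label{lem:bands}
An exact representation of $\Lambda$ is a direct sum of modules $M(\beta,V)$.
\end{lemma}

\begin{proof}
Summands of exact representations are exact, and every indecomposable representation is a string or a band module~\cite{br}. Suppose that a string or band module is exact. Then its walk uses both arrows at each visit to a cut. At each visit to an octagon it uses one of $\sw,\so$ and one of $\se,\sn$. So the walk has no ends, and it is coherent for one of its two orientations.
\end{proof}

For primitive coherent geodesics $\beta,\gamma$, let $x(\beta,\gamma)$ be the number of times $\beta$ crosses $\gamma$ from right to left. Thus $x(\beta,\beta)$ is the number of self-crossings of $\beta$, and for $\beta\ne\gamma$ we have
\begin{equation}\label{eq:x}
x(\beta,\gamma)+x(\gamma,\beta)=\Int(\beta,\gamma),\qquad x(\beta,\gamma)-x(\gamma,\beta)=\gamma\cdot\beta.
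\end{equation}
The next lemma is a case of Krause's description of maps between band modules~\cite{krause}; see~\cite{dlpprt} for its interpretation by crossings. We include the short proof.

\begin{lemma}\label{lem:hom}
The dimension of $\Hom_\Lambda(M(\beta,V),M(\gamma,V'))$ is
$$x(\beta,\gamma)\dim V\dim V'+\delta_{\beta,\gamma}\dim\Hom_{k[z^{\pm1}]}(V,V').$$
\end{lemma}

\begin{proof}
A morphism has one block $V\to V'$ for each pair consisting of a visit of $\beta$ and a visit of $\gamma$ to the same cut or octagon. These pairs fall into maximal stretches along which the two curves travel together. Commuting with the arrows means two things. First, along a stretch each block determines the next. Second, the subspaces $M_{\sw}$ and $M_{\se}$ are preserved. That is, a block at an octagon vanishes if $\beta$ enters by $\sw$ and $\gamma$ by $\so$, or if $\beta$ leaves by $\se$ and $\gamma$ by $\sn$.

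As the curves are primitive, the only stretch without ends is the diagonal one when $\beta=\gamma$. It contributes $\Hom_{k[z^{\pm1}]}(V,V')$. Any other stretch begins with different entries and ends with different exits. It contributes $\Hom_k(V,V')$ if $\beta$ enters by $\so$ and leaves by $\sn$, and zero otherwise. The universal cover of $\Sigma$ is a tree of octagons. There, two distinct lifts cross exactly when they share a stretch and lie on opposite sides of each other at its two ends. The contributing stretches are those where $\beta$ starts on the right and ends on the left, so there are $x(\beta,\gamma)$ of them.
\end{proof}

\begin{definition}
For a module $X$, let $BX$ be the following exact representation of $\Lambda$. At a cut labelled $i$ it is $X_i$. At $R_\alpha$, where $\alpha:i\to j$, it is $X_i\oplus X_j$. The four maps are
$$\sw:y\mapsto(y,0),\quad \so:(y,y')\mapsto y',\quad \se:y\mapsto(y,X_\alpha y),\quad \sn:(y,y')\mapsto y'-X_\alpha y.$$
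\end{definition}

\begin{prop}\label{prop:seq}
For any modules $X,Y$ there is an exact sequence
$$0\to\Hom(X,Y)\to\Hom_\Lambda(BX,BY)\to D\Ext^1(Y,X)\xrightarrow{\ \delta\ }\Ext^1(X,Y).$$
\end{prop}

\begin{proof}
Recall that $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and cokernel of
$$\partial_{X,Y}:\bigoplus_i\Hom_k(X_i,Y_i)\to\bigoplus_{\alpha:i\to j}\Hom_k(X_i,Y_j),\qquad f\mapsto(Y_\alpha f_i-f_jX_\alpha)_\alpha.$$
A morphism $BX\to BY$ has a component $g_\kappa:X_i\to Y_i$ at each cut $\kappa$ labelled $i$. Commuting with $\sw$ and $\so$ means that its component at $R_\alpha$ is $(y,y')\mapsto(g_{\sw}y+u_\alpha y',\,g_{\so}y')$ for some $u_\alpha:X_j\to Y_i$. Commuting with $\se$ and $\sn$ is then equivalent to
\begin{gather}
g_{\se}=g_{\sw}+u_\alpha X_\alpha,\qquad g_{\sn}=g_{\so}-Y_\alpha u_\alpha,\label{eq:a}\\
Y_\alpha g_{\se}=g_{\so}X_\alpha.\label{eq:b}
\end{gather}
Fix $u=(u_\alpha)$. Going once around each $c_i$, we see that~\eqref{eq:a} can be solved if and only if
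$$\sum_{\alpha\text{ starting at }i}u_\alpha X_\alpha=\sum_{\alpha\text{ ending at }i}Y_\alpha u_\alpha\qquad\text{for all }i.$$
This says that $u$ annihilates the image of $\partial_{Y,X}$ under the trace pairing, i.e.\ that $u\in D\Ext^1(Y,X)$. The solutions are then $g_\kappa=f_i+b_\kappa(u)$. Here $f_i$ is the arbitrary value at one chosen cut labelled $i$, and $b_\kappa$ is linear in $u$. Now~\eqref{eq:b} reads
$$\partial_{X,Y}(f)=(b_{\so}(u)X_\alpha-Y_\alpha b_{\se}(u))_\alpha.$$
Let $\delta(u)$ be the class of the right hand side in $\Ext^1(X,Y)$. Then $u$ comes from a morphism exactly when $\delta(u)=0$, and the morphisms with $u=0$ form $\Hom(X,Y)$.
\end{proof}

\begin{definition}
The \emph{excess} of two multicurves $\gamma_d$, $\gamma_e$ is
$$\varepsilon(\gamma_d,\gamma_e)=\tfrac12\bigl(\Int(\gamma_d,\gamma_e)-(d,e)\bigr).$$
\end{definition}

\begin{theorem}\label{thm:excess}
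If $X$ is exceptional, then $\gamma_X$ is connected and $BX\cong M(\gamma_X,V)$ with $\dim V=1$. If $Y\not\cong X$ is also exceptional, then
\begin{align*}
x(\gamma_X,\gamma_Y)&=\hom(X,Y)+\ext(Y,X)-r,\\
\varepsilon(\gamma_X,\gamma_Y)&=\ext(X,Y)+\ext(Y,X)-r
\end{align*}
for some $r$ with $0\leq r\leq\min\{\ext(X,Y),\ext(Y,X)\}$. In particular the excess is non-negative, and it is zero if and only if $X\oplus Y$ is rigid.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:seq} gives $\End_\Lambda(BX)=k$. By Lemmas~\ref{lem:bands} and~\ref{lem:hom}, $BX\cong M(\beta,V)$ with $x(\beta,\beta)=0$ and $\dim V=1$. So $\beta$ is simple and meets each cut labelled $i$ in $\dim X_i$ points, whence $\beta=\gamma_X$. By (E1) we have $\gamma_X\ne\gamma_Y$. The first formula now follows from Lemma~\ref{lem:hom} and Proposition~\ref{prop:seq}, with $r$ the rank of $\delta$. The second follows because $\varepsilon(\gamma_X,\gamma_Y)=x(\gamma_X,\gamma_Y)-\langle X,Y\rangle$, by~\eqref{eq:int} and~\eqref{eq:x}.
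\end{proof}

\section{The exceptional modules as vanishing cycles}

\begin{lemma}\label{lem:hurwitz}
Let $(X,Y)$ be an exceptional pair with mutation $(Z,X)$. Then all crossings of $\gamma_X$ and $\gamma_Y$ have the same sign, and $T_{\gamma_X}(\gamma_Y)=\gamma_Z$ up to orientation.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:excess} gives $x(\gamma_X,\gamma_Y)=\hom(X,Y)$ and $x(\gamma_Y,\gamma_X)=\ext(X,Y)$. So the curves cross in $s$ points, all of the same sign, with $s$ as in (E3). If $s=0$ there is nothing more to prove. Otherwise we apply Lemma~\ref{lem:smooth} in each case of (E3).

\noindent{\bf Case (a)}: Here $\gamma_X\cdot\gamma_Y=s$, so $T_{\gamma_X}(\gamma_Y)=\gamma_Y*s\gamma_X=\gamma_Z$.

\noindent{\bf Case (b)}: Here $\gamma_X\cdot\gamma_Z=\gamma_X\cdot\gamma_Y=-s$. The crossings of $\gamma_X$ and $\gamma_Z$ have the same sign, since $(Z,X)$ is exceptional. So $T_{\gamma_X}^{-1}(\gamma_Z)=\gamma_Z*s\gamma_X=\gamma_Y$.

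\noindent{\bf Case (c)}: Here $\gamma_X\cdot\gamma_Y=-s$ and $\gamma_Y\cdot\gamma_Z=s^2\neq0$. The space $\Hom(Y,Z)$ embeds in $\Hom(Y,X^s)=0$, and $\Ext^1(Z,Y)$ is a quotient of $\Ext^1(X^s,Y)=0$. Hence $x(\gamma_Y,\gamma_Z)=0$, and the crossings of $\gamma_Y$ and $\gamma_Z$ have the same sign. Thus $\gamma_Z*\gamma_Y=\gamma_{s\udim X}$, which consists of $s$ parallel copies of $\gamma_X$. By Lemma~\ref{lem:smooth}(i), $\gamma_Z$ is the smoothing of these $s$ copies together with $\overline{\gamma_Y}$. This is $\overline{\gamma_Y}*s\gamma_X=T_{\gamma_X}(\overline{\gamma_Y})$.
\end{proof}

\begin{theorem}\label{thm:bij}
The map $X\mapsto\gamma_X$ is a bijection from the isomorphism classes of exceptional modules to the vanishing cycles. It takes complete exceptional sequences bijectively to distinguished systems, and exceptional pairs bijectively to distinguished pairs.
\end{theorem}

\begin{proof}
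The map is injective by (E1) and takes $(S_1,\dots,S_n)$ to $(c_1,\dots,c_n)$. By Lemma~\ref{lem:hurwitz} it turns mutations into Hurwitz moves. Now apply (E2) and the transitivity in (E3).
\end{proof}

From now on every vanishing cycle carries its coherent orientation.

\begin{lemma}\label{lem:phi}
We have $\phi(\gamma_{P_i})=\gamma_{I_i}$, and $\phi(\gamma_X)=\overline{\gamma_{\tau X}}$ if $X$ is exceptional and not projective.
\end{lemma}

\begin{proof}
For any exceptional $X$, choose a complete sequence $(X_1,\dots,X_{n-1},X)$. Mutating $X$ to the front gives $(X',X_1,\dots,X_{n-1})$, and up to orientation
$$\gamma_{X'}=T_{\gamma_{X_1}}\cdots T_{\gamma_{X_{n-1}}}(\gamma_X)=\phi(\gamma_X).$$
By Serre duality and (E2), $\nu X$ is a shift of $X'$. The class of $\phi(\gamma_X)$ differs from $\udim X$ by a combination of the $\udim X_a$, so $\langle X,\phi(\gamma_X)\rangle=1=\langle X,\nu X\rangle$. Hence it is the class of $\nu X$, which is $I_i$ for $X=P_i$ and $\tau X[1]$ otherwise.
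\end{proof}

The next two results recognise vanishing cycles and distinguished pairs without searching through Hurwitz moves. We write $e<d$ if $e\neq d$ and $e_i\le d_i$ for all $i$. The first criterion is recursive. In Dynkin type its second condition is superfluous, by Gabriel's theorem.

\begin{prop}\label{prop:sieve}
The multicurve $\gamma_d$ is a vanishing cycle if and only if $\langle d,d\rangle=1$ and $\varepsilon(\gamma_e,\gamma_d)\geq0$ for every vanishing cycle $\gamma_e$ with $e<d$.
\end{prop}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:excess}. Conversely, suppose that $\langle d,d\rangle=1$ but $\gamma_d$ is not a vanishing cycle. By Kac's canonical decomposition~\cite{kac}, \cite[\S2]{schofield}, there is a module $Y=\bigoplus Y_a$ of dimension vector $d$ with $\End(Y_a)=k$, and $\Ext^1(Y_a,Y_b)=0$ for $a\ne b$.

We claim that some $Y_a$ is exceptional. By (E1), a non-zero map $Y_a\to Y_b$ with $a\neq b$ is injective or surjective. It therefore induces a surjection from $\Ext^1(Y_b,Y_a)=0$ onto $\Ext^1(Y_a,Y_a)$ or $\Ext^1(Y_b,Y_b)$. So if no $Y_a$ were exceptional, there would be no such maps, and $\langle d,d\rangle=\sum\langle Y_a,Y_a\rangle\leq0$.

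Let $X$ be an exceptional summand and $e=\udim X$. Then $e<d$ and $\ext(X,Y)=\ext(Y,X)=0$. Write $BY=\bigoplus M(\beta_a,V_a)$. One of these summands is $BX$, so Proposition~\ref{prop:seq} and Lemma~\ref{lem:hom} give
$$(e,d)=\hom_\Lambda(BX,BY)+\hom_\Lambda(BY,BX)\geq 2+\sum_a\dim V_a\cdot\Int(\gamma_e,\beta_a).$$
Take $\dim V_a$ parallel copies of each $\beta_a$, smooth all crossings among them, and discard any circles inside octagons. The result is $\gamma_d$, and no new crossings with $\gamma_e$ have been created. Hence $\varepsilon(\gamma_e,\gamma_d)\leq-1$.
\end{proof}

\begin{prop}\label{prop:pairs}
A pair $(\gamma,\gamma')$ of vanishing cycles is distinguished if and only if $\langle\gamma',\gamma\rangle=0$, all crossings of $\gamma$ and $\gamma'$ have the same sign, and $T_\gamma(\gamma')$ is a vanishing cycle.
\end{prop}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:hurwitz}. Suppose that they hold, with $\gamma=\gamma_X$ and $\gamma'=\gamma_Y$. Then $X\not\cong Y$ and $\Int(\gamma,\gamma')=|\langle X,Y\rangle|$.

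If $\langle X,Y\rangle\geq0$, the excess is zero. So $\ext(Y,X)=0$, and then $\hom(Y,X)=\langle Y,X\rangle=0$, as required. This case uses only the first two conditions.

If $\langle X,Y\rangle=-s<0$, then $T_\gamma(\gamma')=\gamma'*s\gamma=\gamma_Z$ for an exceptional $Z$ with $\udim Z=\udim Y+s\udim X$. We have $\langle X,Z\rangle=0$ and $\langle Z,X\rangle=s=\Int(\gamma_Z,\gamma)$. By the first case $(Z,X)$ is exceptional, so $\gamma_Z,\gamma$ are adjacent in a distinguished system. An inverse Hurwitz move turns them into $\gamma,\gamma'$.
\end{proof}

\section{Geometric realisation}

In this section we fix $m\geq1$ and write $\C=\C^m_Q$ and $F=\tau^{-1}[m]$. An object $U$ of $\C$ is \emph{rigid} if $\Ext^t_\C(U,U)=0$ for $1\leq t\leq m$.

\begin{definition}
A \emph{coloured curve} is a pair $(\gamma,p)$, where $\gamma$ is a vanishing cycle and $p\in\Z$. We put $(\gamma,p)[1]=(\gamma,p+1)$ and
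$$\tau(\gamma,p)=\begin{cases}(\phi(\gamma),p-1),&\text{if $\phi(\gamma)$ is coherent,}\\ (\overline{\phi(\gamma)},p),&\text{otherwise.}\end{cases}$$
An \emph{$m$-coloured curve} is an orbit of coloured curves under $F$.
\end{definition}

We identify $(\gamma_X,p)$ with the object $X[p]$ of $\D$. By Lemma~\ref{lem:phi} this respects $\tau$ and $[1]$. Every $F$-orbit of indecomposable objects of $\D$ contains exactly one $X[p]$ such that either $0\leq p<m$, or $p=m$ and $X$ is projective~\cite[\S2]{zhu}. We call it the \emph{normal form} of the orbit. For a coloured curve, projectivity means that $\phi(\gamma)$ is coherent.

\begin{definition}
Let $(\gamma,p)$ and $(\gamma',q)$ be distinct $m$-coloured curves in normal form, with $p\leq q$. They are \emph{compatible} if either $p=q$ and $\varepsilon(\gamma,\gamma')=0$, or $p<q$ and $(\gamma,\gamma')$ is distinguished.
\end{definition}

By Propositions~\ref{prop:sieve} and~\ref{prop:pairs}, this is decided by crossing numbers and the Seifert form. We need the following standard computation.

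\begin{lemma}\label{lem:ext}
Let $U=X[p]$ and $V=Y[q]$ be indecomposable and in normal form. For $1\leq t\leq m$,
$$\Ext^t_\C(U,V)\cong\Hom_\D(U,V[t])\oplus D\Hom_\D(V,U[m+1-t]).$$
The sum of the dimensions of these $m$ spaces is $\ext(X,Y)+\ext(Y,X)$ if $p=q$, and $\hom(Y,X)+\ext(Y,X)$ if $p<q$.
\end{lemma}

\begin{proof}
We have $\Ext^t_\C(U,V)=\bigoplus_l\Hom_\D(U,F^lV[t])$. For $l\geq1$, the object $F^lV[t]$ is a module shifted by at least $m+1$. The term then vanishes, since $p<m$ or $X$ is projective. As $\nu=F^{-1}[m+1]$, the $l$th term is dual to $\Hom_\D(V,F^{-l-1}U[m+1-t])$, so it also vanishes for $l\leq-2$. This proves the isomorphism. The sums follow because $kQ$ is hereditary and $\ext(Y,X)=0$ when $q=m$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $Q$ and $m$, the map $(\gamma_X,p)\mapsto X[p]$ induces a bijection from the $m$-coloured curves to the isomorphism classes of rigid indecomposable objects of $\C^m_Q$. It commutes with $\tau$ and $[1]$. Two distinct $m$-coloured curves are compatible if and only if the direct sum of their objects is rigid. The basic $m$-cluster tilting objects correspond to the maximal sets of pairwise compatible $m$-coloured curves, and each such set has $n$ elements.
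\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ext}, an indecomposable $X[p]$ is rigid in $\C$ if and only if $X$ is exceptional. So the bijection follows from Theorem~\ref{thm:bij} and Lemma~\ref{lem:phi}. By Lemma~\ref{lem:ext} and the Calabi-Yau property, the sum of two such objects in normal form is rigid if and only if $X\oplus Y$ is rigid (when $p=q$) or $(X,Y)$ is an exceptional pair (when $p<q$). Theorems~\ref{thm:excess} and~\ref{thm:bij} identify these conditions with compatibility. Finally, a basic rigid object of $\C$ is $m$-cluster tilting if and only if it is maximal rigid, if and only if it has $n$ summands~\cite{wraalsen,zhouzhu}.
\end{proof}

Next we count crossings. A vanishing cycle $\gamma$, with any colour, is \emph{transjective} if $\gamma=\phi^l(\gamma_{P_i})$ up to orientation, for some $l\in\Z$ and some $i$. These are the curves of the preprojective and preinjective modules. In Dynkin type every vanishing cycle is transjective.

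\begin{definition}
A \emph{cross-cut} of such a curve $\gamma$ is an arc $a_\gamma=\phi^l(\kappa)$, where $\kappa$ is a cut labelled $i$. It meets $\gamma$ once, and we orient it so that $a_\gamma\cdot\gamma=1$.

Let $U=(\gamma,p)$ be transjective and $V=(\gamma',q)$ any coloured curve, with $a_\gamma$ and $\gamma'$ in minimal position. A positive crossing of $a_\gamma$ with $\gamma'$ has \emph{degree} $p-q$, and a negative one has degree $p-q+1$. We write $x^t(U,V)$ for the number of crossings of degree $t$.
\end{definition}

\begin{remark}
In a complete sequence ending in $P_i$, the other modules vanish at $i$, so their curves miss $\kappa$. It follows that $\phi^{-1}(a_\gamma)=T_\gamma^{-1}(a_\gamma)$. Thus $\gamma$ is obtained by joining up the arcs $a_\gamma$ and $\phi^{-1}(a_\gamma)$, and the transjective objects may equally be drawn as coloured arcs.
\end{remark}

\begin{theorem}\label{thm:cross}
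Let $U$ and $V$ be coloured curves, with $U$ transjective. For any choice of cross-cut and all $t\in\Z$,
$$\dim\Hom_\D(U,V[t])=x^t(U,V),\qquad \dim\Ext^t_\C(U,V)=\sum_{l\in\Z}x^t(U,F^lV).$$
If both are transjective and in normal form, and $1\leq t\leq m$, then
\begin{equation}\label{eq:cross}
\dim\Ext^t_\C(U,V)=x^t(U,V)+x^{m+1-t}(V,U).
\end{equation}
\end{theorem}

\begin{proof}
Let the underlying curves be $\gamma_X$ and $\gamma_Y$, with cross-cut $a=\phi^l(\kappa)$ for $\gamma_X$. By Lemma~\ref{lem:phi}, $\nu^lP_i$ is a shift of $X$. Also $\nu^{-l}Y=Y'[j]$ for an exceptional $Y'$, and $\phi^{-l}(\gamma_Y)$ is $\gamma_{Y'}$ with its orientation reversed $j$ times. The coherent curve $\gamma_{Y'}$ crosses $\kappa$ in $\dim Y'_i=\hom(P_i,Y')$ points, all in the same direction. Applying $\phi^l$ and $\nu^l$, we obtain
$$\Int(a,\gamma_Y)=\hom(X,Y)+\ext(X,Y),\qquad a\cdot\gamma_Y=\pm\langle X,Y\rangle,$$
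with a sign independent of $Y$. Taking $Y=X$ shows that the sign is $+$. So there are $\hom(X,Y)$ positive and $\ext(X,Y)$ negative crossings. This is the first formula. The others follow from the definition of $\C$ and Lemma~\ref{lem:ext}.
\end{proof}

\begin{definition}
Let $Q$ be Dynkin and let $U,V$ be coloured curves with $U\neq V,\tau V$. There is a \emph{move} $U\to V$ if $x^0(\tau V,U)>0$ and $x^0(U,V)>0$. Let $\Gamma_\Sigma$ be the quiver of coloured curves and moves, and let $\Gamma^m_\Sigma$ be its quotient by $F$.
\end{definition}

\begin{theorem}\label{thm:dynkin}
Let $Q$ be of any Dynkin type. Then $(\Gamma^m_\Sigma,\tau)$ is a stable translation quiver, isomorphic to the Auslander-Reiten quiver of $\C^m_Q$. The category $\C^m_Q$ is equivalent to the additive hull of the mesh category of $\Gamma^m_\Sigma$, and~\eqref{eq:cross} holds for all pairs of indecomposable objects.
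\end{theorem}

\begin{proof}
All indecomposable modules are exceptional, so the coloured curves are the vertices of the Auslander-Reiten quiver of $\D$. This quiver is $\Z Q$, and its mesh category is the category of indecomposable objects of $\D$~\cite[I.5.6]{happel}. An arrow $U\to V$ in $\Z Q$ gives non-zero maps $\tau V\to U$ and $U\to V$, so it is a move by Theorem~\ref{thm:cross}. Conversely, a move gives non-trivial paths from $\tau V$ to $U$ and from $U$ to $V$. Since $Q$ is a tree, every path from $\tau V$ to $V$ has length two. Hence $U\to V$ is an arrow.

Thus $\Gamma_\Sigma\cong\Z Q$, compatibly with $\tau$ and $F$. It remains to recall that the Auslander-Reiten quiver of $\C^m_Q$ is $\Z Q/F$, and that $\C^m_Q$ is the additive hull of its mesh category (see~\cite{bmrrt,happel} and~\cite{bmD,dll}).
\end{proof}

\begin{example}
Let $Q$ be of type $D_4$, with arrows $i\to4$ for $i=1,2,3$. Then $\Sigma$ is a torus with three holes, and it has $12$ vanishing cycles. Take $U=(\gamma_{(1,1,1,2)},0)$ and $V=(c_4,1)$. A cut labelled $4$ is a cross-cut of $c_4=\gamma_{P_4}$. It crosses $\gamma_{(1,1,1,2)}$ twice, positively, so $x^1(V,U)=2$. We conclude that $\Ext^m_\C(U,V)$ has dimension $2$, for every $m$.

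In type $E_8$ the surface has genus $4$ and one boundary component. There are $120$ vanishing cycles and $120m+8$ $m$-coloured curves, and a cross-cut meets a vanishing cycle at most six times.
\end{example}

\section{An example of type $\widetilde D_4$}\label{se:example}

By Theorem~\ref{thm:excess}, the excess lies between $\max\{\ext(X,Y),\ext(Y,X)\}$ and $\ext(X,Y)+\ext(Y,X)$. We show that both bounds can be attained when they differ.

Let $Q$ have arrows $\alpha_i:i\to5$ for $i=1,\dots,4$, in this cyclic order at $5$. For a two-element subset $J$ of $\{1,2,3,4\}$ with complement $J'$, let $X_J$ be the exceptional module of dimension $1$ on $J\cup\{5\}$ and $0$ on $J'$. There are no maps between $X_J$ and $X_{J'}$, and $\ext(X_J,X_{J'})=\ext(X_{J'},X_J)=1$.

The curve of $X_J$ passes through $R_{\alpha_i}$ from $\so$ to $\sn$ if $i\notin J$. If $i\in J$, it passes from $\so$ to $\se$ and then from $\sw$ to $\sn$. So the curves of $X_J$ and $X_{J'}$ share four stretches, one from each $R_{\alpha_i}$ to the next. By the proof of Lemma~\ref{lem:hom}, such a stretch gives a crossing exactly when $i$ and $i+1$ (modulo $4$) are both in $J$ or both in $J'$. For $J=\{1,2\}$ there are two crossings and the excess is $2$. For $J=\{1,3\}$ the curves are disjoint and the excess is $1$.

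\section{Extensions between arbitrary rigid objects}\label{se:all}

In this section we show that the curves determine the dimensions of the $\Ext$-groups for all pairs of rigid objects. The argument is a geometric form of Schofield's formula for generic extensions~\cite[\S5]{schofield}.

\begin{definition}
Let $\gamma'$ be a vanishing cycle. Suppose that $(\beta_1,\dots,\beta_n)$ is a distinguished system such that $\gamma'=\sum_a b_a\beta_a$ in homology, with all $b_a\geq0$. Then each class $\sum_{a>j}b_a\beta_a$, for $0\leq j\leq n$, is a \emph{tail} of $\gamma'$. For a vanishing cycle $\gamma$, let $h(\gamma,\gamma')$ be the maximum of $\langle\gamma,d\rangle$ over the finitely many tails $d$ of $\gamma'$.
\end{definition}

\begin{prop}\label{prop:tail}
For exceptional modules $X$ and $Y$ we have $\hom(X,Y)=h(\gamma_X,\gamma_Y)$.
\end{prop}

\begin{proof}
Let $d$ be a tail of $\gamma_Y$. By Theorem~\ref{thm:bij} there are modules $Y'$ and $Y''$, of dimension vectors $d$ and $\udim Y-d$, with $\Ext^1(Y',Y'')=0$. By~\cite[3.3]{schofield} and~\cite{cb2}, this implies that a general module of dimension vector $\udim Y$ has a submodule of dimension vector $d$. Since $Y$ is rigid its orbit is open, so it has such a submodule $Z$. Hence $\hom(X,Y)\geq\hom(X,Z)\geq\langle X,d\rangle$.

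For the converse, let $Y'$ be the sum of the images of all maps $X\to Y$, and let $Y''=Y/Y'$. As $Y'$ is a quotient of a power of $X$, we have $\Ext^1(X,Y')=0$. Therefore $\hom(X,Y)=\langle X,Y'\rangle$ and $\Hom(X,Y'')=0$, and so $\Hom(Y',Y'')=0$. The groups $\Ext^1(Y',Y)$, $\Ext^1(Y,Y'')$ and $\Ext^1(Y',Y'')$ are quotients of $\Ext^1(Y,Y)=0$. Since $\Hom(Y',Y'')=0$, the groups $\Ext^1(Y',Y')$ and $\Ext^1(Y'',Y'')$ embed in the first two of these. So $Y'$ and $Y''$ are rigid. By (E1), the distinct summands of $Y''$ followed by those of $Y'$, each suitably ordered, form an exceptional sequence. Completing it shows that $\udim Y'$ is a tail of $\gamma_Y$.
\end{proof}

For arbitrary coloured curves $U=(\gamma,p)$ and $V=(\gamma',q)$, put
$$h^t(U,V)=\begin{cases}h(\gamma,\gamma'),&t=p-q,\\ h(\gamma,\gamma')-\langle\gamma,\gamma'\rangle,&t=p-q+1,\\ 0,&\text{otherwise.}\end{cases}$$
By Proposition~\ref{prop:tail} this is $\dim\Hom_\D(U,V[t])$, so it equals $x^t(U,V)$ when $U$ is transjective. Lemma~\ref{lem:ext} now gives the following.

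\begin{cor}
For every $Q$ and $m$, all $m$-coloured curves $U,V$ in normal form and $1\leq t\leq m$,
$$\dim\Ext^t_{\C^m_Q}(U,V)=h^t(U,V)+h^{m+1-t}(V,U).$$
\end{cor}

\end{document}
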